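\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mag}{\operatorname{Mag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\title[Two Theorems on Magnitude from One Inequality]
  {Two Theorems on Magnitude from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Pendyala. The first says that,
for a compact space of negative type, the slope of the magnitude
function at zero is the maximal energy, finite or not. The second says
that magnitude is Hausdorff-continuous at each finite subset of a
finite-dimensional positive definite normed space. Both follow from one
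elementary consequence of the Schur product theorem, with no use of
spherical embeddings, Fock space or interpolation. The second theorem
comes out in a stronger form: the approximating sets may be compact,
and the error is at most linear in the Hausdorff distance.
\end{abstract}

\maketitle

\section{Introduction}

Magnitude, defined by Leinster \cite{Leinster}, measures the effective
number of points in a metric space. For a finite space it is the sum of
the entries of the inverse of the matrix \((e^{-d(x,y)})\). Meckes
\cite{MeckesPositive} developed the theory for compact spaces in which
all such matrices are positive definite. When points collide, the
matrix becomes singular, and the limiting behavior of magnitude can no
longer be read from the definition.

Pendyala \cite{Pendyala} recently obtained thirteen results on
magnitude. Eleven are examples and counterexamples, which we do not
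reprove. The other two, which we take to be the main results, are
general theorems about such collisions. This paper proves both at full
strength.

In the first, the whole space shrinks to a point. Roff and Willerton
\cite{RoffWillerton} showed that the derivative of the magnitude
function at zero equals the maximal energy for finite spaces of strict
negative type and for odd-dimensional Euclidean balls. They conjectured
the same for compact spaces of strict negative type. Pendyala proved it
for all compact spaces of negative type \cite[Theorem~3.1]{Pendyala}.
That proof rests on a theorem of Nickolas and Wolf, which realizes the
space on a Hilbert sphere and identifies the center and radius.
Our proof (Theorem~\ref{thm:derivative}) reads the required positivity
directly from the definition of maximal energy.

In the second, a set collapses onto finitely many points of a normed
space. Katsumasa, Roff, and Yoshinaga \cite{KRY} conjectured that
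magnitude then converges. The case of a single limit point follows from
the one-point property of Leinster and Meckes
\cite[Theorem~3.1]{LeinsterMeckes}. Kali\v{s}nik and Le\v{s}nik settled
\(\ell_1^N\) by computing weight measures of unions of cubes
\cite{KLskew,KLfinite}. The general proof \cite[Theorem~5.1]{Pendyala}
bounds the magnitude of each cluster using the estimate behind the
first theorem. It then factors a Fock space, shows that the least-norm
interpolant of each cluster tends to the vacuum vector, and joins these
interpolants with a dual basis. Our proof
(Theorem~\ref{thm:continuity}) has none of these steps and is
independent of the first theorem. It never estimates an individual
cluster.

Both proofs add a positive semidefinite kernel to the metric so that
the sum no longer distinguishes the colliding points. By
Lemma~\ref{lem:comparison}, the magnitude is then at most that of a
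matrix of fixed size, and this matrix does not degenerate in the limit.

The ingredients have earlier sources. Expanding an exponential in Schur
products is a classical device, associated with Schoenberg's theorem
\cite{Schoenberg}. It appears in the proof of
\cite[Theorem~3.1]{Pendyala}, which in effect contains the \(1\times1\)
case of our lemma. Gomi and Meckes \cite{GomiMeckes} also bound
magnitude by means of Schur products. From the proof of
\cite[Theorem~5.1]{Pendyala} we take the idea of representing the norm
by hyperplanes and isolating a small set of them near the limit points.
The easy lower bounds in both theorems are likewise essentially those
of \cite{Pendyala}. Our contribution is the matrix form of the lemma
and its direct use for the two upper bounds.

\section{Preliminaries}

All spaces are nonempty, and all matrices and kernels are real and
symmetric. A kernel \(K\) on a set \(X\) is \emph{positive
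semidefinite} if \(\sum_{x,y}a_xa_yK(x,y)\geq0\) for every finitely
supported \(a\colon X\to\R\). We call \(\sum_xa_x\) the \emph{mass} of
\(a\). The Schur product theorem \cite[Section~7.5]{HornJohnson} states
that a pointwise product of positive semidefinite kernels is positive
semidefinite. We reserve \emph{positive definite} for the strict
notion.

For a positive definite matrix \(B\), put
\(\Mag(B)=\one^TB^{-1}\one\), where \(\one\) is the all-ones vector.
Then \cite[Proposition~2.4.3]{Leinster}
\begin{equation}\label{eq:variational}
  \frac1{\Mag(B)}=\min\{a^TBa:\one^Ta=1\}.
\end{equation}
Indeed, if \(w=B^{-1}\one\) and \(\one^Ta=1\), the Cauchy--Schwarz
inequality gives \(1=(a^TBw)^2\leq(a^TBa)\Mag(B)\), with equality at
\(a=w/\Mag(B)\).

A metric space is \emph{positive definite} if
\(Z_E=(e^{-d(x,y)})_{x,y\in E}\) is positive definite for each finite
subset \(E\). The \emph{magnitude} of a compact positive definite space
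\(X\) is
\[
  |X|=\sup\{\Mag(Z_E):E\subseteq X\text{ finite}\}.
\]
For finite \(X\) this equals \(\Mag(Z_X)\), by \eqref{eq:variational}.

A metric space \(Y\) has \emph{negative type} if
\(\sum_{x,y}a_xa_yd(x,y)\leq0\) for every finitely supported \(a\) of
mass zero. In that case \(tY=(Y,td)\) is positive definite for all
\(t>0\) \cite[Theorem~3.3]{MeckesPositive}. When \(Y\) is also compact,
we may therefore define its \emph{magnitude function}
\(\mu_Y(t)=|tY|\). Its \emph{maximal energy} is
\[
  M(Y)=\sup_{\nu(Y)=1}I(\nu)\in[0,+\infty],
  \qquad
  I(\nu)=\iint d(x,y)\,d\nu(x)\,d\nu(y),
\]
where \(\nu\) ranges over finite signed Borel measures.

We need one classical fact about norms, which goes back to L\'evy; see
\cite[Section~1 and Proposition~2.2]{MeckesHT}. If \(U\) is a
finite-dimensional positive definite normed space, then the unit sphere
\(S\) of \(U^*\) carries a finite positive Borel measure \(\sigma\)
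with
\begin{equation}\label{eq:levy}
  \|u\|=\int_S|\theta(u)|\,d\sigma(\theta)
  \qquad(u\in U).
\end{equation}
(The reference uses a Euclidean sphere; rescaling the functionals gives
this form.) For \(\ell_1^N\) one takes unit masses at the coordinate
functionals, and for Euclidean space a multiple of surface measure.

\section{Comparison}

\begin{lemma}[Comparison with a finite matrix]\label{lem:comparison}
Let \(X\) be a compact positive definite metric space, \(G\) a positive
semidefinite kernel on \(X\), and \(\pi\colon X\to F\) any map to a
finite set. Suppose that
\[
  e^{-d(x,y)-G(x,y)}=B(\pi x,\pi y)
  \qquad(x,y\in X)
\]
for a positive definite matrix \(B\) indexed by \(F\). Then
\(|X|\leq\Mag(B)\).
\end{lemma}

\begin{proof}
The kernel \(B(\pi x,\pi y)\) is positive semidefinite. By the Schur
product theorem, so is every term of the series
\[
  e^{-d(x,y)}=\sum_{n\geq0}\frac1{n!}\,B(\pi x,\pi y)\,G(x,y)^n.
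\]
Let \(E\subseteq X\) be finite and let \(a\in\R^E\) have mass one. The
vector \(b_p=\sum_{\pi x=p}a_x\) also has mass one. Keeping only the
term \(n=0\) gives
\[
  a^TZ_Ea\geq b^TBb\geq1/\Mag(B).
\]
By \eqref{eq:variational}, \(\Mag(Z_E)\leq\Mag(B)\). Now take the
supremum over \(E\).
\end{proof}

\section{Small-scale magnitude}

Roff and Willerton conjectured that \(\mu_Y'(0)=M(Y)\) whenever \(Y\)
is compact and of strict negative type
\cite[Conjecture~6.3]{RoffWillerton}. Pendyala, who cites this as
Conjecture~6.2, proved the following stronger statement
\cite[Theorem~3.1]{Pendyala}.

\begin{theorem}[The derivative at zero]\label{thm:derivative}
If \(Y\) is a compact metric space of negative type, then
\[
  \lim_{t\downarrow0}\frac{\mu_Y(t)-1}{t}=M(Y)
  \qquad\text{in }[0,+\infty].
\]
\end{theorem}

\begin{proof}
Write \(M=M(Y)\). For the upper bound we may assume \(M<\infty\). Every
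finitely supported \(a\) satisfies
\[
  \sum_{x,y}a_xa_yd(x,y)\leq M\Bigl(\sum_xa_x\Bigr)^2.
\]
For mass zero this is the definition of negative type, and otherwise it
is the definition of \(M\) applied to \(a/\sum_xa_x\). Thus the kernel
\(M-d(x,y)\) is positive semidefinite. Apply
Lemma~\ref{lem:comparison} to \(tY\), with \(G=t(M-d)\) and the
\(1\times1\) matrix \(B=(e^{-tM})\). This gives
\(\mu_Y(t)\leq e^{tM}\), so the upper limit is at most \(M\).

For the lower bound, fix a finitely supported \(a\) of mass one. By
\eqref{eq:variational},
\[
  \mu_Y(t)\geq\Bigl(\sum_{x,y}a_xa_ye^{-td(x,y)}\Bigr)^{-1}
  =1+tI(a)+O_a(t^2),
\]
so the lower limit is at least \(I(a)\). The supremum of these numbers
\(I(a)\) is \(M\), whether or not \(M\) is finite. Indeed, for
\(\varepsilon>0\), compactness gives a Borel map \(Y\to Y\) with finite
image that moves each point by at most \(\varepsilon\). Pushing a
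signed measure \(\nu\) forward by this map preserves its mass and
changes \(I(\nu)\) by at most \(2\varepsilon\|\nu\|_{\mathrm{TV}}^2\).
\end{proof}

\section{Continuity}

Katsumasa, Roff, and Yoshinaga conjectured that magnitude is continuous
for the Hausdorff distance \(d_H\) on the finite subsets of a
finite-dimensional positive definite normed space
\cite[Conjecture~1.3]{KRY}. This is \cite[Theorem~5.1]{Pendyala}, and
it follows from the next theorem by taking \(X\) finite.

\begin{theorem}[Continuity at finite sets, with a rate]
\label{thm:continuity}
Let \(F\) be a finite subset of a finite-dimensional positive definite
normed space \(U\). There are \(C,\eta_0>0\), depending only on \(F\)
and \(U\), such that
\[
  \bigl||X|-|F|\bigr|\leq C\,d_H(X,F)
\]
for every compact \(X\subseteq U\) with \(d_H(X,F)\leq\eta_0\).
\end{theorem}

\begin{proof}
Put \(\eta=d_H(X,F)\). All implied constants and smallness conditions
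below depend only on \(F\) and \(U\). Choose \(\pi\colon X\to F\) with
\(\|x-\pi x\|\leq\eta\) for all \(x\in X\).

Regard \((\theta,s)\in S\times\R\) as the hyperplane \(\{\theta=s\}\),
and give \(S\times\R\) the measure \(m=\sigma\otimes ds\). For
\(x\in U\), let \(\chi_x(\theta,s)\) be \(1\) if \(\theta(x)>s\) and
\(-1\) otherwise. For fixed \(\theta\), the signs \(\chi_x\) and
\(\chi_y\) differ on an interval of length \(|\theta(x-y)|\). Hence
\eqref{eq:levy} reads
\[
  \|x-y\|=\frac12\int(1-\chi_x\chi_y)\,dm.
\]
Define
\[
  R=\bigcup_{p\in F}\{(\theta,s):|\theta(p)-s|\leq\eta\},
  \qquad
  G(x,y)=\frac12\int_R\chi_x\chi_y\,dm.
\]
Then \(|G(x,y)|\leq\frac12m(R)\leq(\#F)\,\sigma(S)\,\eta\). Being a
Gram kernel, \(G\) is positive semidefinite on \(U\). Adding it to the
metric cancels the dependence on the hyperplanes in \(R\):
\begin{equation}\label{eq:cancel}
  \|x-y\|+G(x,y)
  =\frac12m(R)+\frac12\int_{R^c}(1-\chi_x\chi_y)\,dm.
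\end{equation}
If \(x\in X\) and \((\theta,s)\notin R\), then
\(|\theta(x)-\theta(\pi x)|\leq\eta<|\theta(\pi x)-s|\). So
\(\chi_x=\chi_{\pi x}\) on \(R^c\), and \eqref{eq:cancel} is unchanged
when \(x,y\in X\) are replaced by \(\pi x,\pi y\). The identity
required in Lemma~\ref{lem:comparison} therefore holds with
\[
  B=\bigl(e^{-\|p-q\|-G(p,q)}\bigr)_{p,q\in F}=Z_F+O(\eta).
\]
The positive definite matrices form an open subset of the symmetric
matrices, and \(\Mag\) is smooth on it. For small \(\eta\), then, \(B\)
is positive definite and
\[
  |X|\leq\Mag(B)=|F|+O(\eta).
\]

For the lower bound, choose one point of \(X\) within \(\eta\) of each
\(p\in F\). For small \(\eta\) these points are distinct. They form a
set \(E\) with \(Z_E=Z_F+O(\eta)\), so
\[
  |X|\geq\Mag(Z_E)=|F|+O(\eta).\qedhere
\]
\end{proof}

\begin{remark}[Sharpness]
The linear rate cannot be improved, since the interval
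\([-\eta,\eta]\subset\R\) has magnitude \(1+\eta\) \cite{Leinster}.

Nor can finite-dimensionality be dropped. The space \(L_1[0,1]\) is
positive definite \cite[Theorem~3.6]{MeckesPositive}. Let \(X_n\)
consist of \(0\) and the indicator functions of the \(n\) intervals
\([(i-1)/n,i/n]\), so that \(d_H(X_n,\{0\})=1/n\). This is a star, and
its magnitude is a standard computation. With \(q=e^{-1/n}\), the
equation \(Z_{X_n}w=\one\) is solved by \(w=1/(1+q)\) at each indicator
and \(w=1-nq/(1+q)\) at \(0\). Hence
\[
  |X_n|=1+n\,\frac{1-q}{1+q}\longrightarrow\frac32\neq|\{0\}|.
\]
\end{remark}

\section{Acknowledgements}
Theorem~\ref{thm:derivative}, the bound \(\mu_Y(t)\leq e^{tM(Y)}\), and
the qualitative form of Theorem~\ref{thm:continuity} for finite \(X\)
are due to Pendyala \cite{Pendyala}, whose proofs were the starting
point for this paper.

\section{AI Use Disclosure}
This paper, including its proofs, was written by Claude, an AI system.

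\end{document}
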